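\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\Op}{\mathrm{O}_{\mathbb{P}}}
\newcommand{\op}{\mathrm{o}_{\mathbb{P}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vare}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tcW}{\widetilde{\mathcal{W}}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\td}{\widetilde{d}}
\newcommand{\halpha}{\widehat{\alpha}}
\newcommand{\hbeta}{\widehat{\beta}}
\newcommand{\hvarrho}{\widehat{\varrho}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\ns}{{\lfloor ns\rfloor}}
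\newcommand{\nt}{{\lfloor nt\rfloor}}
\newcommand{\nT}{{\lfloor nT\rfloor}}
\newcommand{\stoch}{\stackrel{\mathbb{P}}{\longrightarrow}}
\newcommand{\distr}{\stackrel{\mathcal{L}}{\longrightarrow}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}{Theorem.}[section]
\newtheorem{Def}{Definition.}[section]
\theorembodyfont{\rm}
\newtheorem{Rem}{Remark.}[section]

\begin{document}

\begin{center}
{\bfseries\Large A short proof of the limit theorem for CLS estimators\\[2mm]
in unstable INAR(2) models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Barczy, Isp\'any and Pap found the limit distributions of the conditional least squares estimators for the process $X_k=\alpha\circ X_{k-1}+\beta\circ X_{k-2}+\vare_k$ with $\alpha+\beta=1$. Their main theorem concerns the positively regular case and assumes that the innovation has a finite eighth moment. We give a short proof of this theorem, based on maximal inequalities and summation by parts. It needs only that the innovation has a finite positive mean. The two remaining unstable cases are treated under a finite variance.
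\end{abstract}

\section{Introduction}

Integer-valued autoregressive (INAR) processes are among the basic models for time series of counts. The first order model goes back to McKenzie \cite{McK} and Al-Osh and Alzaid \cite{AA}. We use the higher order model of Du and Li \cite{DL}, who proved that the conditional least squares (CLS) estimator is asymptotically normal in the stable case.

At a unit root the theory resembles that of critical branching processes with immigration, for which Wei and Winnicki \cite{WW1,WW2} obtained a diffusion approximation and the limit law of the CLS estimator. Barczy, Isp\'any and Pap proved the diffusion approximation for unstable INAR($p$) processes in \cite{BIP11}, and described the CLS estimators for $p=2$ in \cite{BIP}. The proof of the main result of \cite{BIP} rests on estimates of moments up to order eight. These feed a separate martingale decomposition for each of four polynomial sums, and the verification of six covariance conditions for a three-dimensional martingale. Related two-type models were studied by Isp\'any, K\"ormendi and Pap \cite{IKP} and by K\"ormendi and Pap \cite{KP}. The latter paper also works with eighth moments, and its authors suspect that fewer suffice. The recent work of Lu and Isp\'any \cite{LI} on weighted estimators quotes the theorem of \cite{BIP} and keeps its moment condition. We know of no earlier proof that avoids these estimates, and the aim of this paper is to give one.

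Let us recall the model.

\begin{Def}
Let $\alpha,\beta\in[0,1]$, and let $\xi_{k,j}$, $\eta_{k,j}$, $\vare_k$, $k,j\in\NN$, be independent random variables. The $\xi_{k,j}$ and the $\eta_{k,j}$ are Bernoulli with means $\alpha$ and $\beta$, and the innovations $\vare_k$ are identically distributed non-negative integers. The zero start \textup{INAR(2)} process is given by $X_{-1}=X_0=0$ and
\[
X_k=\sum_{j=1}^{X_{k-1}}\xi_{k,j}+\sum_{j=1}^{X_{k-2}}\eta_{k,j}+\vare_k,\qquad k\in\NN.
\]
\end{Def}

We write $\mu$ and $\sigma^2$ for the mean and the variance of $\vare_1$. The process is called \emph{unstable} if $\varrho:=\alpha+\beta=1$. An unstable process is \emph{positively regular} if $\alpha,\beta\in(0,1)$, \emph{decomposable} if $(\alpha,\beta)=(1,0)$, and \emph{indecomposable but not positively regular} if $(\alpha,\beta)=(0,1)$.

Put $V_k:=X_k-X_{k-1}$ and $h_k:=\alpha\beta(X_{k-1}+X_{k-2})$; the latter is the conditional variance of the thinnings at time $k$. Three observations make the proof short.
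\begin{enumerate}
\item The products $h_kV_{k-1}=\alpha\beta(X_{k-1}^2-X_{k-2}^2)$ telescope. This alone accounts for the independence of the two Wiener processes in the limit.
\item One identity shows that $(1-\beta^2)V_{k-1}^2$ can be replaced by $h_k$ in both of the sums where it occurs. The errors are controlled by the $\ell^2$ and $\ell^\infty$ norms of the path of $V$, so no higher moment of $X_k$ or $V_k$ has to be estimated.
\item The score belonging to $\varrho$ is an explicit function of other sums in the normal equations. A two-dimensional martingale is therefore enough.
\end{enumerate}

Several ingredients are borrowed. From \cite{BIP} we take the general plan, which is to rescale the normal equations in the canonical form of Sims, Stock and Watson \cite{SSW} and to apply a martingale limit theorem. The sequences $V_k$ and $X_k+\beta X_{k-1}$, the second identity in \eqref{sumV}, and the idea of solving the squared recursion for $\sum V_k^2$ also come from there. The third observation is a standard device of unit root theory; see Phillips \cite{Ph}. The thinning noise is separated from the innovation already in \cite{BIP11}, and Sharipov \cite{Sh} treats the immigration of a single-type process as a drift by a law of large numbers, as we do. No result of these papers is used, however. We rely only on textbook probability and the general limit theorems stated in the Appendix. In particular, the diffusion approximation of $X$ is proved along the way.

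The paper is organized as follows. Section \ref{s_main} states the results, and Section \ref{s_cls} sets up the normal equations. Section \ref{s_proof} reduces the results to the convergence of the coefficients of these equations. This convergence is proved in Sections \ref{s_reg} and \ref{s_conv} for the positively regular case, and in Section \ref{s_bd} for the other two. Section \ref{s_norms} proves the norm estimates used in the positively regular case.

\section{Main results}\label{s_main}

Throughout, $\alpha+\beta=1$, $0<\mu<\infty$, and limits are taken as $n\to\infty$. A CLS estimator $(\halpha_n,\hbeta_n,\hmu_n)$ is any measurable minimizer of
\[
\sum_{k=1}^n(X_k-\alpha'X_{k-1}-\beta'X_{k-2}-\mu')^2,\qquad(\alpha',\beta',\mu')\in\RR^3,
\]
and $\hvarrho_n:=\halpha_n+\hbeta_n$. Let $\cW$ and $\tcW$ be independent standard Wiener processes. In each of the three theorems below the convergences hold jointly, and the minimizer is unique with probability tending to one.

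\begin{Thm}\label{main}
Suppose that $\alpha,\beta\in(0,1)$. Let $\cX$ be the solution of
\begin{equation}\label{SDE}
\dd\cX_t=\frac1{1+\beta}\Bigl(\mu\,\dd t+\sqrt{2\alpha\beta\cX_t^+}\,\dd\cW_t\Bigr),\qquad\cX_0=0,
\end{equation}
and put
\[
I_1:=\int_0^1\cX_t\,\dd t,\quad I_2:=\int_0^1\cX_t^2\,\dd t,\quad
J:=\sqrt{2\alpha\beta}\int_0^1\cX_t^{3/2}\,\dd\cW_t,\quad L:=(1+\beta)\cX_1-\mu.
\]
Then
\begin{gather*}
n(\hvarrho_n-1)\distr\frac{J-LI_1}{I_2-I_1^2},\qquad
\hmu_n-\mu\distr\frac{LI_2-JI_1}{I_2-I_1^2},\\
n^{1/2}\begin{bmatrix}\halpha_n-\alpha\\ \hbeta_n-\beta\end{bmatrix}
\distr\sqrt{\alpha(1+\beta)}\,\frac{\int_0^1\cX_t\,\dd\tcW_t}{I_1}\begin{bmatrix}-1\\1\end{bmatrix}.
\end{gather*}
\end{Thm}

\begin{Rem}
This is Theorem 2.1 of \cite{BIP} without its assumption $\EE(\vare_1^8)<\infty$. The moment condition cannot be weakened further, since $\mu$ is one of the estimated parameters.
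\proofend
\end{Rem}

\begin{Rem}\label{YW}
The drift in \eqref{SDE} is constant, and the diffusion coefficient is H\"older continuous of order $1/2$ and grows at most linearly. By the Yamada--Watanabe theorem \cite[Chapter IV, Sections 1--3]{IW}, the equation has a pathwise unique strong solution for every initial distribution. The solution starting from $0$ is non-negative, as Theorem \ref{conv} also shows.
\proofend
\end{Rem}

\begin{Thm}\label{main10}
Suppose that $(\alpha,\beta)=(1,0)$ and $0<\sigma^2<\infty$. Then
\begin{gather*}
n^{3/2}(\hvarrho_n-1)\distr\cN(0,12\sigma^2/\mu^2),\qquad
n^{1/2}(\hmu_n-\mu)\distr\cN(0,\mu^2+4\sigma^2),\\
n^{1/2}\begin{bmatrix}\halpha_n-1\\ \hbeta_n\end{bmatrix}\distr Z\begin{bmatrix}-1\\1\end{bmatrix},
\qquad\text{where $Z$ is standard normal.}
\end{gather*}
\end{Thm}

\begin{Thm}\label{main01}
Suppose that $(\alpha,\beta)=(0,1)$ and $0<\sigma^2<\infty$. Then
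\begin{gather*}
n^{3/2}(\hvarrho_n-1)\distr\cN(0,48\sigma^2/\mu^2),\qquad
n^{1/2}(\hmu_n-\mu)\distr\cN(0,4\sigma^2),\\
n\begin{bmatrix}\halpha_n\\ \hbeta_n-1\end{bmatrix}
\distr\frac{\int_0^1\cW_t\,\dd\cW_t}{\int_0^1\cW_t^2\,\dd t}\begin{bmatrix}-1\\1\end{bmatrix}.
\end{gather*}
\end{Thm}

\begin{Rem}
These are Theorems 2.2 and 2.3 of \cite{BIP}, the first of which assumes $\EE(\vare_1^4)<\infty$. The condition $\sigma^2>0$ is tacit there. It is needed, because otherwise the process is deterministic and the true parameter fits it exactly.
\proofend
\end{Rem}

\section{CLS estimators}\label{s_cls}

Let $\cF_k$ be generated by the $\xi_{i,j}$, $\eta_{i,j}$ and $\vare_i$ with $i\leq k$, and put
\[
N_k:=\sum_{j=1}^{X_{k-1}}(\xi_{k,j}-\alpha)+\sum_{j=1}^{X_{k-2}}(\eta_{k,j}-\beta),\qquad M_k:=N_k+\vare_k-\mu.
\]
Given $\cF_{k-1}$, the variable $N_k$ is a finite sum of independent centered terms, each bounded by $1$ and of variance $\alpha\beta$. Hence
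\begin{equation}\label{mom}
\EE(N_k\mid\cF_{k-1})=0,\qquad\EE(N_k^2\mid\cF_{k-1})=h_k,\qquad\EE(N_k^4\mid\cF_{k-1})\leq3h_k^2+h_k.
\end{equation}
Conditional expectations are understood in the generalized sense, so they may be finite when the unconditional ones are not. The model can be written as
\begin{equation}\label{rec}
V_k+\beta V_{k-1}=N_k+\vare_k=M_k+\mu,\qquad V_0=0,
\end{equation}
and summation gives
\begin{equation}\label{U}
U_m:=X_m+\beta X_{m-1}=\sum_{k=1}^m(N_k+\vare_k)=\sum_{k=1}^mM_k+m\mu.
\end{equation}

By \eqref{rec}, $X_k=(\varrho,\beta,\mu)z_k+M_k$, where $z_k:=(X_{k-1},-V_{k-1},1)^\top$. The normal equations therefore read
\begin{equation}\label{normal}
A_n\begin{bmatrix}\hvarrho_n-1\\ \hbeta_n-\beta\\ \hmu_n-\mu\end{bmatrix}=d_n,
\qquad A_n:=\sum_{k=1}^nz_kz_k^\top,\qquad d_n:=\sum_{k=1}^nM_kz_k.
\end{equation}
Put $Q_n:=\sum_{k=1}^nV_{k-1}^2$. The entries of $A_n$ that are linear in $V$ can be summed explicitly, since $2X_kV_k=X_k^2-X_{k-1}^2+V_k^2$:
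\begin{equation}\label{sumV}
\sum_{k=1}^nV_{k-1}=X_{n-1},\qquad2\sum_{k=1}^nX_{k-1}V_{k-1}=X_{n-1}^2+Q_n.
\end{equation}
In the same way $2\sum_{k=1}^nX_{k-1}V_k=X_n^2-V_n^2-Q_n$. Thus, by \eqref{rec},
\begin{equation}\label{sumXM}
2\sum_{k=1}^nX_{k-1}M_k=X_n^2+\beta X_{n-1}^2-V_n^2-\alpha Q_n-2\mu\sum_{k=1}^nX_{k-1}.
\end{equation}

\section{Proof of the main results}\label{s_proof}

Define $\tA_n:=D_n^{-1}A_nD_n^{-1}$ and $\td_n:=r_n^{-1}D_n^{-1}d_n$, where the diagonal matrix $D_n$ and the number $r_n$ are specified in the following theorems.

\begin{Thm}\label{Ad}
In the setting of Theorem \ref{main}, let $D_n:=\operatorname{diag}(n^{3/2},n,n^{1/2})$, $r_n:=n^{1/2}$ and $\kappa:=2\beta\sqrt{\alpha/(1+\beta)}$. Then $(\tA_n,\td_n)\distr(\tA,\td)$, where
\[
\tA:=\begin{bmatrix}I_2&0&I_1\\0&\frac{2\beta}{1+\beta}I_1&0\\I_1&0&1\end{bmatrix},\qquad
\td:=\begin{bmatrix}J\\ \kappa\int_0^1\cX_t\,\dd\tcW_t\\L\end{bmatrix}.
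\]
\end{Thm}

\begin{Thm}\label{Ad10}
In the setting of Theorem \ref{main10}, let $D_n:=\operatorname{diag}(n^{3/2},n^{1/2},n^{1/2})$ and $r_n:=1$. Then $(\tA_n,\td_n)\distr(\tA,\td)$, where
\[
\tA:=\begin{bmatrix}\mu^2/3&-\mu^2/2&\mu/2\\-\mu^2/2&\mu^2+\sigma^2&-\mu\\ \mu/2&-\mu&1\end{bmatrix},\qquad\td\sim\cN_3(0,\sigma^2\tA).
\]
\end{Thm}

\begin{Thm}\label{Ad01}
In the setting of Theorem \ref{main01}, let $D_n:=\operatorname{diag}(n^{3/2},n,n^{1/2})$ and $r_n:=1$. Then $(\tA_n,\td_n)\distr(\tA,\td)$, where
\[
\tA:=\begin{bmatrix}\mu^2/12&0&\mu/4\\0&\sigma^2\int_0^1\cW_t^2\,\dd t&0\\ \mu/4&0&1\end{bmatrix},\qquad
\td:=\begin{bmatrix}\frac12\mu\sigma\int_0^1t\,\dd\tcW_t\\[1mm] \sigma^2\int_0^1\cW_t\,\dd\cW_t\\[1mm] \sigma\tcW_1\end{bmatrix}.
\]
\end{Thm}

Suppose that $\tA$ is almost surely invertible. Then $\PP(\det A_n\ne0)\to1$, and \eqref{normal} and the continuous mapping theorem give
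\[
r_n^{-1}D_n\,(\hvarrho_n-1,\ \hbeta_n-\beta,\ \hmu_n-\mu)^\top\distr\tA^{-1}\td.
\]
Moreover $\halpha_n-\alpha=(\hvarrho_n-1)-(\hbeta_n-\beta)$, and in all three cases the first term is negligible on the scale of the second. It remains to invert $\tA$.

For Theorem \ref{main}, note that $I_2=I_1^2$ forces the continuous path $\cX$ to be constant on $[0,1]$, hence zero. On this event the stochastic integral in \eqref{SDE} has zero quadratic variation on $[0,1]$, so it vanishes almost surely, and \eqref{SDE} gives $\mu=0$. Thus $I_2>I_1^2$ almost surely, and also $I_1>0$ because $\cX\geq0$. The coordinates of $\tA^{-1}\td$ are the limits stated in Theorem \ref{main}, since $\kappa(1+\beta)/(2\beta)=\sqrt{\alpha(1+\beta)}$.

For Theorem \ref{main10}, the vector $\tA^{-1}\td$ is centered normal with covariance matrix
\[
\sigma^2\tA^{-1}=\begin{bmatrix}12\sigma^2/\mu^2&0&-6\sigma^2/\mu\\0&1&\mu\\-6\sigma^2/\mu&\mu&\mu^2+4\sigma^2\end{bmatrix}.
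\]
For Theorem \ref{main01},
\[
\tA^{-1}\td=\biggl(\frac{12\sigma}\mu\int_0^1(2t-1)\,\dd\tcW_t,\ \ \frac{\int_0^1\cW_t\,\dd\cW_t}{\int_0^1\cW_t^2\,\dd t},\ \ 2\sigma\int_0^1(2-3t)\,\dd\tcW_t\biggr)^\top,
\]
and the two integrals with respect to $\tcW$ are normal with variances $1/3$ and $1$.
\proofend

\section{Proof of Theorem \ref{Ad}}\label{s_reg}

In this section and in Sections \ref{s_conv} and \ref{s_norms} we assume $\alpha,\beta\in(0,1)$. For a sequence $Y=(Y_k)$, let $\|Y\|_p$ be the $\ell^p$ norm of the random vector $(Y_1,\ldots,Y_n)$, and let
\[
\Sigma_n^*(Y_k):=\max_{m\leq n}\Bigl|\sum_{k=1}^mY_k\Bigr|.
\]
The following bounds are proved in Section \ref{s_norms}.

\begin{Lem}\label{norms}
We have
\begin{gather}
\|X\|_\infty+\|h\|_\infty+\|V\|_2=\Op(n),\qquad\|V\|_\infty+\|\vare\|_2=\op(n),\label{bounds}\\
\sum_{k=1}^nV_{k-1}(\vare_k-\mu)=\op(n^{3/2}).\label{Veps}
\end{gather}
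\end{Lem}

\begin{Lem}\label{key}
For $j\in\{0,1\}$, with $h_k^0:=1$,
\[
\Sigma_n^*\Bigl(h_k^j\bigl[(1-\beta^2)V_{k-1}^2-h_k\bigr]\Bigr)=\op(n^{j+2}).
\]
\end{Lem}

\noindent\textbf{Proof.}
Squaring $V_k-\vare_k=N_k-\beta V_{k-1}$ gives
\[
(1-\beta^2)V_{k-1}^2-h_k=Y_k+\vare_k(2V_k-\vare_k)+(V_{k-1}^2-V_k^2),
\qquad Y_k:=N_k^2-h_k-2\beta V_{k-1}N_k.
\]
We multiply by $h_k^j$ and bound the three sums using \eqref{bounds}. By \eqref{mom}, $\EE(Y_k\mid\cF_{k-1})=0$ and
\[
\sum_{k=1}^n\EE(Y_k^2\mid\cF_{k-1})\leq\sum_{k=1}^n\bigl(6h_k^2+2h_k+8h_kV_{k-1}^2\bigr)=\Op(n^3).
\]
As $h_k$ is $\cF_{k-1}$-measurable, Lemma \ref{Lenglart} yields $\Sigma_n^*(h_k^jY_k)=\Op(n^{j+3/2})$. By the Cauchy--Schwarz inequality, the second sum is at most $\|h\|_\infty^j\|\vare\|_2(2\|V\|_2+\|\vare\|_2)=\op(n^{j+2})$ in absolute value. The third is
\[
\sum_{k=1}^mh_k^j(V_{k-1}^2-V_k^2)=\sum_{k=1}^{m-1}(h_{k+1}^j-h_k^j)V_k^2-h_m^jV_m^2.
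\]
For $j=0$ this is bounded by $\|V\|_\infty^2=\op(n^2)$. For $j=1$ we have $h_{k+1}-h_k=\alpha\beta(V_k+V_{k-1})$, so it is bounded by $2\|V\|_\infty\|V\|_2^2+\|h\|_\infty\|V\|_\infty^2=\op(n^3)$.
\proofend

\medskip

Consider the step processes
\[
\cX_t^{(n)}:=n^{-1}X_\nt,\qquad\cP_t^{(n)}:=-n^{-3/2}\sum_{k=1}^{\nt}V_{k-1}N_k,\qquad t\geq0.
\]

\begin{Thm}\label{conv}
We have $(\cX^{(n)},\cP^{(n)})\distr(\cX,\cP)$ in the Skorokhod space, where $\cP_t:=\kappa\int_0^t\cX_s\,\dd\tcW_s$.
\end{Thm}

We first deduce Theorem \ref{Ad}. The limit in Theorem \ref{conv} has continuous paths, so the continuous mapping theorem gives
\begin{equation}\label{four}
\Bigl(\frac{X_n}n,\ \frac1{n^2}\sum_{k=1}^nX_{k-1},\ \frac1{n^3}\sum_{k=1}^nX_{k-1}^2,\ \cP_1^{(n)}\Bigr)\distr(\cX_1,I_1,I_2,\cP_1).
\end{equation}
We express the entries of $\tA_n$ and $\td_n$ through these four variables, up to errors $\op(1)$. Since $\sum_{k=1}^nh_k=\alpha\beta(2\sum_{k=1}^nX_{k-1}-X_{n-1})$ and $1-\beta^2=\alpha(1+\beta)$, Lemma \ref{key} with $j=0$ gives
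\[
\frac{Q_n}{n^2}=\frac{2\beta}{1+\beta}\cdot\frac1{n^2}\sum_{k=1}^nX_{k-1}+\op(1).
\]
By \eqref{sumV} and \eqref{bounds}, the entries $(1,2)$ and $(2,3)$ of $\tA_n$ are $\Op(n^{-1/2})$. This settles $\tA_n$.

The second coordinate of $\td_n$ is $\cP_1^{(n)}+\op(1)$ by \eqref{Veps}. The third is $(1+\beta)X_n/n-\mu+\op(1)$ by \eqref{U}, because $V_n=\op(n)$. By \eqref{sumXM}, the first converges jointly with \eqref{four} to
\[
\frac{1+\beta}2\,\cX_1^2-\Bigl(\mu+\frac{\alpha\beta}{1+\beta}\Bigr)I_1,
\]
which equals $J$ by It\^o's formula for $\cX^2$.
\proofend

\section{Proof of Theorem \ref{conv}}\label{s_conv}

We apply Theorem \ref{diff} with
\[
b:=\begin{bmatrix}\frac\mu{1+\beta}\\0\end{bmatrix},\qquad
Z_k^{(n)}:=N_k\begin{bmatrix}\frac1{(1+\beta)n}\\[1mm]-n^{-3/2}V_{k-1}\end{bmatrix},\qquad
\gamma(x,y):=\begin{bmatrix}\frac{\sqrt{2\alpha\beta x^+}}{1+\beta}&0\\0&\kappa x^+\end{bmatrix}.
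\]
The first coordinate of the limit equation is \eqref{SDE}, and the second is a stochastic integral of the first. So Remark \ref{YW} gives the required existence and uniqueness. The approximating process is $(\cY^{(n)},\cP^{(n)})$, where $(1+\beta)\cY_t^{(n)}=\mu t+n^{-1}\sum_{k=1}^{\nt}N_k$.

Fix $T>0$. We use Lemmas \ref{norms} and \ref{key} with $\nT+1$ in place of $n$, and write $\approx$ if the difference of the two sides tends to zero in probability, uniformly in $t\in[0,T]$. Since $(1+\beta)X_m=U_m+\beta V_m$, equation \eqref{U} and the strong law of large numbers give
\begin{equation}\label{XY}
(1+\beta)\bigl(\cX_t^{(n)}-\cY_t^{(n)}\bigr)=\frac1n\sum_{k=1}^{\nt}\vare_k-\mu t+\frac{\beta V_\nt}n\approx0.
\end{equation}
As $\cX^{(n)}\geq0$ and $h_{m+1}=\alpha\beta(2X_m-V_m)$, it follows that $n^{-1}h_{\nt+1}\approx2\alpha\beta(\cY_t^{(n)})^+$. Together with $\|h\|_\infty=\Op(n)$ this yields, for $j\in\{1,2\}$,
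\begin{equation}\label{Riemann}
\frac1{n^{j+1}}\sum_{k=1}^{\nt}h_k^j=\int_0^{\nt/n}\Bigl(\frac{h_{\ns+1}}n\Bigr)^j\dd s\approx\int_0^t\bigl(2\alpha\beta(\cY_s^{(n)})^+\bigr)^j\,\dd s.
\end{equation}

Condition (i) of Theorem \ref{diff} concerns three matrix entries. For the entry $(1,1)$ it is \eqref{Riemann} with $j=1$. For the entry $(2,2)$, Lemma \ref{key} with $j=1$ and \eqref{Riemann} with $j=2$ give
\[
\frac1{n^3}\sum_{k=1}^{\nt}h_kV_{k-1}^2\approx\frac1{(1-\beta^2)n^3}\sum_{k=1}^{\nt}h_k^2\approx\kappa^2\int_0^t\bigl((\cY_s^{(n)})^+\bigr)^2\,\dd s,
\]
because $(2\alpha\beta)^2/(1-\beta^2)=\kappa^2$. For the entry $(1,2)$ the sum telescopes:
\[
\frac1{n^{5/2}}\sum_{k=1}^{\nt}h_kV_{k-1}=\frac{\alpha\beta X_{\nt-1}^2}{n^{5/2}}\approx0.
\]
Condition (ii) follows from \eqref{mom} and \eqref{bounds}, since
\[
\sum_{k=1}^{\nT}\EE\bigl(|Z_k^{(n)}|^4\mid\cF_{k-1}\bigr)
\leq2\bigl(3\|h\|_\infty^2+\|h\|_\infty\bigr)\Bigl(\frac T{n^3}+\frac{\|V\|_\infty^2\|V\|_2^2}{n^6}\Bigr)=\Op(n^2)\,\op(n^{-2}).
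\]
Hence $(\cY^{(n)},\cP^{(n)})\distr\bigl(\cX,\kappa\int_0^\cdot\cX_s^+\,\dd\tcW_s\bigr)$. By \eqref{XY} we may replace $\cY^{(n)}$ by $\cX^{(n)}$. This also shows that $\cX\geq0$, so $\cX^+=\cX$.
\proofend

\section{Proof of Theorems \ref{Ad10} and \ref{Ad01}}\label{s_bd}

In both cases $N_k=0$, so the $M_k=\vare_k-\mu$ are independent and identically distributed. By the strong law of large numbers, $\max_{k\leq n}\vare_k^2=\mathrm{o}(n)$ and $X_k/k\to\nu:=\mu/(1+\beta)$ almost surely. Consequently $n^{-2}\sum_{k=1}^nX_{k-1}\to\nu/2$ and $n^{-3}\sum_{k=1}^nX_{k-1}^2\to\nu^2/3$ almost surely.

\medskip
\noindent\textbf{Proof of Theorem \ref{Ad10}.}
Here $V_k=\vare_k$, so $Q_n/n\to\mu^2+\sigma^2$, and \eqref{sumV} gives $\tA_n\to\tA$ almost surely. The vector $\td_n=\sum_{k=1}^nM_kD_n^{-1}z_k$ is a sum of square integrable martingale differences whose conditional covariances add up to $\sigma^2\tA_n$. Further, $\lambda_n:=\max_{k\leq n}|D_n^{-1}z_k|\to0$ almost surely. With $g(x):=\EE(M_1^2\mathbf 1_{\{|M_1|>x\}})$, the conditional Lindeberg sum at level $\delta>0$ is at most $\operatorname{tr}(\tA_n)\,g(\delta/\lambda_n)$, which tends to zero. Theorem \ref{CLT} completes the proof.
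\proofend

\medskip
\noindent\textbf{Proof of Theorem \ref{Ad01}.}
Put $S_k:=\sum_{i=1}^k(-1)^iM_i$ and $R_k:=\sum_{i=1}^kM_i$. The vectors $(M_{2i}-M_{2i-1},M_{2i}+M_{2i-1})$ are independent and identically distributed, with uncorrelated coordinates of variance $2\sigma^2$. Donsker's theorem and $\max_{k\leq n}M_k^2=\mathrm{o}(n)$ give
\begin{equation}\label{Donsker}
n^{-1/2}(S_\nt,R_\nt)_{t\geq0}\distr\sigma(\cW,\tcW).
\end{equation}
By \eqref{rec}, $(-1)^kV_k-S_k$ is deterministic and equals $0$ or $-\mu$. Also $\EE[(X_k-\mu k/2)^2]=\mathrm{O}(k)$. Using the orthogonality of martingale differences for the last two error terms, we obtain
\begin{align*}
Q_n&=\sum_{k=1}^nS_{k-1}^2+\Op(n^{3/2}),\\
-\sum_{k=1}^nV_{k-1}M_k&=\sum_{k=1}^nS_{k-1}(S_k-S_{k-1})+\Op(n^{1/2})=\frac12\Bigl(S_n^2-\sum_{k=1}^nM_k^2\Bigr)+\Op(n^{1/2}),\\
\sum_{k=1}^nX_{k-1}M_k&=\frac\mu2\sum_{k=1}^n(k-1)M_k+\Op(n)=\frac\mu2\Bigl(nR_n-\sum_{k=1}^nR_k\Bigr)+\Op(n).
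\end{align*}
By \eqref{sumV}, the entries $(1,2)$ and $(2,3)$ of $\tA_n$ are $\Op(n^{-1/2})$. The assertion now follows from \eqref{Donsker}, the continuous mapping theorem and $n^{-1}\sum_{k=1}^nM_k^2\to\sigma^2$, since $\frac12(\cW_1^2-1)=\int_0^1\cW_t\,\dd\cW_t$ and $\tcW_1-\int_0^1\tcW_t\,\dd t=\int_0^1t\,\dd\tcW_t$.
\proofend

\section{Estimations of norms}\label{s_norms}

\textbf{Proof of Lemma \ref{norms}.}
By \eqref{U}, $(U_k)$ is a non-negative submartingale with $\EE(U_k)=k\mu$. Hence $\PP(\|U\|_\infty>xn)\leq\mu/x$ by Doob's inequality. Since $X_k\leq U_k$ and $h_k\leq U_{k-1}$, we get
\[
\|X\|_\infty+\|h\|_\infty=\Op(n),\qquad\EE(N_k^2)=\EE(h_k)\leq k\mu.
\]
In particular, $\|N\|_2=\Op(n)$ and $\EE\|N\|_1=\mathrm{O}(n^{3/2})$. By \eqref{mom} and Lemma \ref{Lenglart},
\[
\|N\|_\infty^2\leq\|h\|_\infty+2\Sigma_n^*(N_k^2-h_k)=\Op(n^{3/2}).
\]
The strong law of large numbers gives $\|\vare\|_1=\mathrm{O}(n)$ and $\|\vare\|_\infty=\mathrm{o}(n)$, so $\|\vare\|_2^2\leq\|\vare\|_1\|\vare\|_\infty=\mathrm{o}(n^2)$ almost surely. Finally, the triangle inequality applied to \eqref{rec} shows that
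\[
(1-\beta)\|V\|_p\leq\|N\|_p+\|\vare\|_p,\qquad1\leq p\leq\infty.
\]
The cases $p=2$ and $p=\infty$ complete the proof of \eqref{bounds}. The case $p=1$ gives $\EE\|V\|_1\leq Cn^{3/2}$ for some constant $C$.

If $\sigma^2<\infty$, then the sum in \eqref{Veps} is $\Op(n)$ by Lemma \ref{Lenglart}. In general, fix $K>0$ and write $\vare_k-\mu=\vare_k'+\vare_k''$, where $\vare_k':=\min(\vare_k,K)-\EE\min(\vare_1,K)$. Then $\sum_{k=1}^nV_{k-1}\vare_k'=\Op(n)$ by the same lemma. Since $\vare_k''$ is independent of $V_{k-1}$,
\[
\EE\Bigl|\sum_{k=1}^nV_{k-1}\vare_k''\Bigr|\leq\EE|\vare_1''|\,\EE\|V\|_1\leq2Cn^{3/2}\EE[(\vare_1-K)^+].
\]
Letting first $n\to\infty$ and then $K\to\infty$ proves \eqref{Veps}.
\proofend

\appendix

\section{Martingales and convergence of random step processes}

The results of this appendix are standard and hold for an arbitrary filtration $(\cF_k)$. The first is a form of Lenglart's inequality \cite{Le}.

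\begin{Lem}\label{Lenglart}
Let $(Y_k)$ be adapted, with $v_k:=\EE(Y_k^2\mid\cF_{k-1})<\infty$ and $\EE(Y_k\mid\cF_{k-1})=0$. If $\sum_{k=1}^nv_k=\Op(a_n^2)$ for positive constants $a_n$, then $\Sigma_n^*(Y_k)=\Op(a_n)$.
\end{Lem}

\noindent\textbf{Proof.}
For $y>0$, the variables $Y_k\mathbf 1_{\{v_1+\cdots+v_k\leq y\}}$ are martingale differences of total variance at most $y$. By Doob's inequality, $\PP(\Sigma_n^*(Y_k)>x)\leq y/x^2+\PP(v_1+\cdots+v_n>y)$. Take $y=ca_n^2$ and $x=ca_n$ with $c$ large.
\proofend

\medskip

The next result is a special case of the diffusion approximation theorem of Ethier and Kurtz; see also Isp\'any and Pap \cite{IP} for a closely related formulation.

\begin{Thm}\label{diff}
Let $b\in\RR^d$, and let $\gamma:\RR^d\to\RR^{d\times d}$ be continuous. Suppose that the equation $\dd\cZ_t=b\,\dd t+\gamma(\cZ_t)\,\dd B_t$, driven by a $d$-dimensional standard Wiener process $B$, has a pathwise unique strong solution for every initial distribution. Let $\cZ$ be the solution starting from $0$. For each $n$, let $(Z_k^{(n)})_{k\in\NN}$ be adapted, with finite conditional fourth moments and $\EE(Z_k^{(n)}\mid\cF_{k-1})=0$, and put $\cZ_t^{(n)}:=bt+\sum_{k=1}^{\nt}Z_k^{(n)}$. Suppose that for every $T>0$,
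\begin{enumerate}
\item[\textup{(i)}] $\displaystyle\sup_{t\leq T}\Bigl|\sum_{k=1}^{\nt}\EE\bigl(Z_k^{(n)}(Z_k^{(n)})^\top\mid\cF_{k-1}\bigr)-\int_0^t(\gamma\gamma^\top)(\cZ_s^{(n)})\,\dd s\Bigr|\stoch0$,
\item[\textup{(ii)}] $\Lambda_{n,\nT}\stoch0$, where $\Lambda_{n,m}:=\sum_{k=1}^m\EE\bigl(|Z_k^{(n)}|^4\mid\cF_{k-1}\bigr)$.
\end{enumerate}
Then $\cZ^{(n)}\distr\cZ$ in the Skorokhod space.
\end{Thm}

\noindent\textbf{Proof.}
The assumption on the equation makes the associated martingale problem well posed. Ethier and Kurtz \cite[Chapter 7, Theorem 4.1]{EK} therefore gives the conclusion if the $Z_k^{(n)}$ are square integrable, (i) holds, and for every $T>0$ the expectations of
\[
\max_{k\leq nT}|Z_k^{(n)}|^2\qquad\text{and}\qquad\max_{k\leq nT}\EE\bigl(|Z_k^{(n)}|^2\mid\cF_{k-1}\bigr)
\]
tend to zero. To reduce to this case, multiply $Z_k^{(n)}$ by the $\cF_{k-1}$-measurable indicator of $\{\Lambda_{n,k}\leq1\}$. By (ii), with probability tending to one this changes nothing on $[0,T]$, so neither (i) nor the conclusion is affected. For the new array, both maxima have second moment at most $\EE\min(\Lambda_{n,\nT},1)$, which tends to zero by (ii).
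\proofend

\medskip

The martingale central limit theorem below is used only for Theorem \ref{Ad10}. It follows from Hall and Heyde \cite[Corollary 3.1]{HH} by the Cram\'er--Wold device.

\begin{Thm}\label{CLT}
Let $(Z_k^{(n)})_{k\leq n}$ be square integrable martingale differences in $\RR^d$. Suppose that $\sum_{k=1}^n\EE(Z_k^{(n)}(Z_k^{(n)})^\top\mid\cF_{k-1})\stoch\Gamma$ for a constant matrix $\Gamma$, and that $\sum_{k=1}^n\EE(|Z_k^{(n)}|^2\mathbf 1_{\{|Z_k^{(n)}|>\delta\}}\mid\cF_{k-1})\stoch0$ for all $\delta>0$. Then $\sum_{k=1}^nZ_k^{(n)}\distr\cN_d(0,\Gamma)$.
\end{Thm}

\begin{thebibliography}{99}

\bibitem{AA} M. A. Al-Osh and A. A. Alzaid (1987). First-order integer-valued autoregressive (INAR(1)) process. \emph{J. Time Ser. Anal.} \textbf{8}, 261--275.

\bibitem{BIP11} M. Barczy, M. Isp\'any and G. Pap (2011). Asymptotic behavior of unstable INAR($p$) processes. \emph{Stochastic Process. Appl.} \textbf{121}, 583--608.

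\bibitem{BIP} M. Barczy, M. Isp\'any and G. Pap (2014). Asymptotic behavior of conditional least squares estimators for unstable integer-valued autoregressive models of order 2. \emph{Scand. J. Stat.} \textbf{41}, 866--892. Our references are to the version arXiv:1202.1617.

\bibitem{DL} J. G. Du and Y. Li (1991). The integer-valued autoregressive (INAR($p$)) model. \emph{J. Time Ser. Anal.} \textbf{12}, 129--142.

\bibitem{EK} S. N. Ethier and T. G. Kurtz (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley, New York.

\bibitem{HH} P. Hall and C. C. Heyde (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press, New York.

\bibitem{IW} N. Ikeda and S. Watanabe (1989). \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed. North-Holland, Amsterdam.

\bibitem{IKP} M. Isp\'any, K. K\"ormendi and G. Pap (2012). Asymptotic behavior of CLS estimators for 2-type doubly symmetric critical Galton--Watson processes with immigration. arXiv:1210.8315.

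\bibitem{IP} M. Isp\'any and G. Pap (2010). A note on weak convergence of random step processes. \emph{Acta Math. Hungar.} \textbf{126}, 381--395.

\bibitem{KP} K. K\"ormendi and G. Pap (2015). Statistical inference of 2-type critical Galton--Watson processes with immigration. arXiv:1502.04900.

\bibitem{Le} E. Lenglart (1977). Relation de domination entre deux processus. \emph{Ann. Inst. H. Poincar\'e Sect. B} \textbf{13}, 171--179.

\bibitem{LI} Y. Lu and M. Isp\'any (2026). Consistent intercept estimation and inference for unit-root INAR(2) processes. arXiv:2609.23339.

\bibitem{McK} E. McKenzie (1985). Some simple models for discrete variate time series. \emph{Water Resources Bull.} \textbf{21}, 645--650.

\bibitem{Ph} P. C. B. Phillips (1987). Time series regression with a unit root. \emph{Econometrica} \textbf{55}, 277--301.

\bibitem{Sh} S. Sharipov. On diffusion approximation of critical branching processes with dependent immigration. arXiv:2612.42083.

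\bibitem{SSW} C. A. Sims, J. H. Stock and M. W. Watson (1990). Inference in linear time series models with some unit roots. \emph{Econometrica} \textbf{58}, 113--144.

\bibitem{WW1} C. Z. Wei and J. Winnicki (1989). Some asymptotic results for the branching process with immigration. \emph{Stochastic Process. Appl.} \textbf{31}, 261--282.

\bibitem{WW2} C. Z. Wei and J. Winnicki (1990). Estimation of the means in the branching process with immigration. \emph{Ann. Statist.} \textbf{18}, 1757--1773.

\end{thebibliography}

\end{document}
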